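\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}}{\hfill $\Box$\par\medskip}

\begin{document}
\title{\bf Uniqueness in law for fractional SDEs\\ with oblique constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider SDEs in an orthant with oblique reflection, driven by fractional Brownian motion. For every completely-${\cal S}$ reflection matrix and every smooth elliptic noise coefficient we prove weak existence and uniqueness in law when the Hurst index is close enough to $1/2$. (Below $1/2$ the noise is taken additive.) This carries the Taylor--Williams theorem over to a noise that is neither Markov nor a semimartingale, and it covers matrices for which the deterministic Skorokhod problem has several solutions. If an additive Brownian noise is present, every Hurst index above $1/2$ is allowed. In both cases the Euler scheme converges in law.
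\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{main}
X_t=x+\int_0^tf(X_s)\,dA_s+\int_0^tg(X_s)\,dB_s+RK_t,\qquad X_t\in\R_+^d .
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $H$, the path $A$ is smoother than $B$ (for instance $A_t=t$), and the integrals are Young integrals. Each $K^i$ is nondecreasing and grows only while $X^i=0$, so the $i$th column of the matrix $R$ is the direction of reflection on the face $\{x^i=0\}$. Oblique directions are typical in queueing networks, where $R$ describes the routing and long-range dependent input leads to $H>1/2$ (see \cite{de}).

For $R={\rm Id}$ and $H>1/2$, Ferrante and Rovira \cite{fr} proved existence and local uniqueness. Falkowski and S\l omi\'nski \cite{fs} obtained global uniqueness by showing that the Skorokhod map is Lipschitz in $p$-variation norm. Later work deals with mixed noise \cite{fs2}, with existence in general domains \cite{ai}, and with rough signals, for which uniqueness holds on the half-line \cite{dght} and can fail in the half-plane \cite{ga}. With oblique reflection and additive noise, (\ref{main}) can be solved path by path when the Skorokhod map is Lipschitz in the supremum norm \cite{hr,di}. All these uniqueness proofs compare two solutions driven by the same path.

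The natural class of matrices is larger. One calls $R$ {\em completely-${\cal S}$} if for every principal submatrix $\tilde R$ there is a vector $v\ge0$ such that all entries of $\tilde Rv$ are positive. This is the condition under which the Skorokhod problem can be solved for every continuous input \cite{bek}, and it is necessary for the existence of semimartingale reflected Brownian motion \cite{rw}. It does not give pathwise uniqueness. Deterministic counterexamples are due to Mandelbaum and to Bernard and El Kharroubi \cite{bek}. Bass and Burdzy \cite{bb} found completely-${\cal S}$ matrices for which even the Brownian equation has no strong solution. What remains true for Brownian motion is uniqueness in law, by the theorem of Taylor and Williams \cite{tw}. Its proof rests on the Markov property, and we know of no counterpart for any $H\ne1/2$.

Our main result (Theorem \ref{thm}) is such a counterpart. {\em Let $R$ be completely-${\cal S}$. Let $f,g$ be of class $C^2_b$, with $g$ uniformly elliptic, and constant if $H\le1/2$. There is $\eta>0$, depending only on $R$ and the ellipticity bound, such that for $|H-1/2|\le\eta$ equation (\ref{main}) has a weak solution, and this solution is unique in law.} The case $H=1/2$ shows that an arbitrarily small additive Brownian noise makes the equation well posed in law for every H\"older driver $A$ of order above $1/2$, in particular for fractional Brownian motion of any index above $1/2$. The number $\eta$ is not explicit. We do not settle the case of purely fractional noise with $H$ far from $1/2$.

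Two solutions can separate only on a face of codimension at least two. For Brownian motion we show that such a face is visited in about $\delta^{-a}$ time intervals of length $\delta$, while a change made during one of these intervals affects the law by at most $\delta^b$. A spectral gap gives $b>a$. We then prove that this strict inequality survives the memory of fractional noise, although that memory has the same relative size on every scale. The spectral gap comes from the Krein--Rutman argument of \cite{tw}, which goes back to \cite{bp,kw}. The formula that cancels the memory, and the idea of repeated coupling attempts, are taken from Hairer's work on ergodicity \cite{ha}. Couplings were used to prove weak uniqueness for fractional equations with subcritical singular drift by Butkovsky and Mytnik \cite{bm}.

Section 2 collects deterministic estimates. It also treats the case of a single constraint, where the $p$-variation bound of \cite{fs} applies and starts our induction. Section 3 contains the estimates for reflected Brownian motion. In Section 4 we describe the memory of the noise and construct weak solutions. Section 5 contains the proof of uniqueness and its consequences. Two lemmas on the noise are proved in the Appendix.

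We write $V_p(x)_J$, $\Osc(x;J)$ and $[x]_{\gamma;J}$ for the $p$-variation seminorm, the oscillation and the $\gamma$-H\"older seminorm of a path on an interval $J$. For probability measures, $\|\mu-\mu'\|=\sup_E|\mu(E)-\mu'(E)|$. For $I\subset\{1,\dots,d\}$ we put $x^I=(x^i)_{i\in I}$ and
\[
S_I=\{x\in\R^d: x^I\ge0\},\qquad F_I=\{x\in\R^d:x^I=0\}.
\]
Constants $C,c$ may change from line to line.

\section{Deterministic equations with oblique reflection}

Throughout, $3/8\le H\le5/8$, $\lambda\ge1$, and the following conditions are in force.
\begin{enumerate}
\item[(H1)] $R$ is completely-${\cal S}$.
\item[(H2)] The maps $f:\R^d\to\R^{d\times d'}$ and $g:\R^d\to\R^{d\times d}$ are $C^2$ and bounded together with their first two derivatives. Moreover $\|g(x)\|\le\lambda$ and $\|g(x)^{-1}\|\le\lambda$ for all $x$. If $H\le1/2$, then $g$ is constant.
\item[(H3)] $A:\R_+\to\R^{d'}$ is locally H\"older of some order $\kappa\in(\max(H,1-H),1]$.
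\end{enumerate}
In this section $B$ is a continuous path with locally finite $p$-variation for all $p>1/H$. In estimates we take $p=1/\gamma$, where $\gamma<H$ is so close to $H$ that $\gamma+\kappa>1$, $2\gamma>H$, and $\gamma>1/2$ if $H>1/2$. It will be useful to impose only the constraints indexed by a set $I$.

\begin{definition}\rm
A solution of $(E_I)$ started from $x\in S_I$ at time $s$ is a continuous pair $(X,K)$ such that $X$ has locally finite $p$-variation for all $p>1/H$ and
\[
X_t=x+\int_s^tf(X_r)\,dA_r+\int_s^tg(X_r)\,dB_r+RK_t\in S_I,\qquad t\ge s.
\]
Here $K_s=0$ and $K^i\equiv0$ for $i\notin I$. For $i\in I$ the function $K^i$ is nondecreasing and $\int X^i\,dK^i=0$.
\end{definition}

We use three known consequences of (H1). First, there is a linear form $\ell(x)=\sum_{i\in I}\ell_ix^i$, with all $\ell_i>0$, which is positive on the columns of $R$ indexed by $I$. This is because the transpose of $R$ is completely-${\cal S}$ \cite{rw}.

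Second, for every $y\in\R^d$ there is a vector $L(y)\ge0$, supported on $I$, such that $y+RL(y)\in S_I$ and $L^i(y)(y+RL(y))^i=0$ for all $i$ \cite[Section 3.9]{cps}. We fix a Borel choice of $L$.

Third, if c\`adl\`ag paths $X=y+RK$ and $K$ satisfy the constraints in the definition, then
\begin{equation}\label{osc}
\Osc(X;J)+\Osc(K;J)\le C_R\Osc(y;J)
\end{equation}
on every interval $J$ \cite[Theorem 5.1]{wi}. Summing over a partition gives the same inequality for $V_p$, with another constant.

We also use Young's inequality \cite{yo}. If $q\le p$, $1/p+1/q>1$ and $J=[s,t]$, then
\begin{equation}\label{young}
V_p\Big(\int_s^\cdot x\,dz\Big)_J\le C\big(|x_s|+V_p(x)_J\big)V_q(z)_J .
\end{equation}
It applies to $A$ with $q=1/\kappa$, and to $B$ with $q=p$ if $H>1/2$. For $H\le1/2$ the integral against $B$ is just $gB$.

\begin{lemma}\label{local}
For $J=[s,t]\subset[0,2]$ put $\Omega_J=V_p(B)_J+|J|^\kappa$ and
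\[
E_r=X_r-X_s-g(X_s)(B_r-B_s)-R(K_r-K_s),\qquad r\in J.
\]
There are $c,C>0$, independent of $J$, $B$ and the solution, such that $\Omega_J\le c$ implies
\[
V_p(X)_J+V_p(K)_J\le C\Omega_J,\qquad \sup_J|E|\le C(\Omega_J^2+|J|^\kappa).
\]
\end{lemma}
\begin{proof}
By (\ref{osc}) and (\ref{young}), $V_p(X)_J+V_p(K)_J\le C(1+V_p(X)_J)\Omega_J$. This gives the first bound when $c$ is small. The second follows by applying (\ref{young}) to $E=\int f(X)\,dA+\int(g(X)-g(X_s))\,dB$.
\end{proof}

If $F\in C_b^2$ and two paths $x,x'$ agree at the left end of $J$, then
\begin{equation}\label{comp}
V_p(F(x)-F(x'))_J\le C\big(\|\nabla F\|_\infty+\|\nabla^2F\|_\infty(V_p(x)_J+V_p(x')_J)\big)V_p(x-x')_J .
\end{equation}
To see this, write $F(x)-F(x')=\int_0^1\nabla F(x'+r(x-x'))\,dr\,(x-x')$.

\begin{lemma}\label{half}
If $|I|\le1$, then $(E_I)$ has at most one solution with given initial data.
\end{lemma}
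\begin{proof}
Let $X=y+RK$ and $X'=y'+RK'$ be solutions which agree at time $s$, and let $J=[s,t]$. If $I=\{i\}$, then $(X^i,R_{ii}K^i)$ solves the Skorokhod problem on the half-line with input $y^i$. By \cite[Theorem 2.2]{fs}, $R_{ii}V_p(K-K')_J\le V_p(y^i-y'^i)_J$. So for $|I|\le1$, by (\ref{young}) and (\ref{comp}),
\[
V_p(X-X')_J\le CV_p(y-y')_J\le C\big(1+V_p(X)_J+V_p(X')_J\big)\Omega_JV_p(X-X')_J .
\]
Since $\Omega_J\to0$ as $t\downarrow s$, the solutions agree a little beyond $s$, and hence everywhere.
\end{proof}

The Euler scheme starts from $X^n_s=x$, $K^n_s=0$ and is constant between the times $t_k=s+k/n$. It is defined by
\begin{equation}\label{euler}
\begin{array}{l}
y_k=X^n_{t_k}+f(X^n_{t_k})(A_{t_{k+1}}-A_{t_k})+g(X^n_{t_k})(B_{t_{k+1}}-B_{t_k}),\\[3pt]
X^n_{t_{k+1}}=y_k+RL(y_k),\qquad K^n_{t_{k+1}}=K^n_{t_k}+L(y_k).
\end{array}
\end{equation}

\begin{lemma}\label{scheme}
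The sequence $(X^n,K^n)$ is relatively compact for locally uniform convergence, and its limit points solve $(E_I)$.
\end{lemma}
\begin{proof}
The scheme solves the equation in which $A,B$ are replaced by their discretisations and the integrands by their left limits. The proof of Lemma \ref{local} applies to it on any bounded time interval, with $J$ enlarged by $1/n$ in $\Omega_J$. This gives asymptotic equicontinuity and local bounds on the $p$-variation. Young integrals converge under uniform convergence with bounded variations \cite[Proposition 5.3]{fs}. The constraints also pass to the limit.
\end{proof}

\section{Reflected Brownian motion near a face}

Fix $I$ with $|I|\ge2$ and an invertible matrix $\sigma$. Let $Z=z+\sigma W+RK$ satisfy the constraints indexed by $I$, where $W$ is a Brownian motion for a filtration to which $(Z,K)$ is adapted. By \cite[Theorem 1.3]{tw}, the pair $(Z^I,K)$ exists and is unique in law, and $Z^I$ is a Feller strong Markov process.

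Write $W=W'+W''$, where $W'$ is the projection of $W$ on the span of the rows of $\sigma$ indexed by $I$. Then $W'$ is a function of $(Z^I,K)$. Conditionally on $W''$, the pair $(Z^I,K)$ is still a solution, so it is independent of $W''$. Hence the law $P_z$ of $Z$ is unique. The process $Z$ is therefore strong Markov, and its law is covariant under Brownian scaling and under translations along $F_I$. The coordinates outside $I$ contain an independent nondegenerate Gaussian summand, so
\begin{equation}\label{tang}
\|P_z(Z_1\in\cdot)-P_{z'}(Z_1\in\cdot)\|\le C|z-z'|\qquad\mbox{if }z^I=z'^I .
\end{equation}

\begin{proposition}\label{brown}
There are $0\le\alpha<\beta<1$ and $C_*<\infty$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For every integer $N\ge1$, the $P_0$-expected number of intervals $[\frac{k-1}N,\frac kN]$, $1\le k\le N$, in which $Z$ visits $F_I$ is at most $C_*N^{\alpha/2}$.
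\item[\rm(ii)] $\|P_z(Z_1\in\cdot)-P_0(Z_1\in\cdot)\|\le C_*|z|^\beta$ for all $z\in S_I$.
\item[\rm(iii)] $P_0(Z_1\in\partial S_I)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\tau_r=\inf\{t:\ell(Z_t)=r\}$. The process $\ell(Z)$ is nonnegative, and it is the sum of a Brownian motion and a nondecreasing process. It therefore dominates a reflected Brownian motion, and $E_z\tau_r\le Cr^2$ for $\ell(z)\le r$.

{\em Step 1. Time spent near the boundary.} Let $S(c)=\{z:z^i\ge c\mbox{ for }i\in I\}$. Apply It\^o's formula to $\psi(Z^i)$, where $\psi'(x)=\min(x,c)$. By (\ref{osc}), $E_z(|Z_1-z|+|K_1|)\le C$. Hence
\begin{equation}\label{occ}
E_z\int_0^1{\bf 1}\{Z_t\notin S(c)\}\,dt\le Cc\qquad\mbox{for all }z\in S_I.
\end{equation}
In particular $Z$ spends no time on $\partial S_I$, and (iii) follows by scaling.

{\em Step 2. A spectral gap.} On the compact set $\Sigma=\{x\in\R^I_+:\ell(x)=1\}$ define the kernel
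\[
Q\varphi(x)=E_x\big[\varphi(Z^I_{\tau_2}/2);\,\tau_2<\tau_0\big].
\]
Use the same formula for all $x\in\R_+^I$ with $0<\ell(x)<2$. At an interior point the process is locally a Brownian motion, so $Q(x,\cdot)$ is continuous there in total variation.

Now let $x_j\to x$ in $\Sigma$ and $\varepsilon>0$. Choose $t$ so small that $\sup_{y\in\Sigma}P_y(\tau_0\wedge\tau_2\le t)\le\varepsilon$, and such that $P_x(Z_t\in\partial S_I)=0$. The Markov property at $t$ and the Feller property show that $Q(x_j,\cdot)$ and $Q(x,\cdot)$ are asymptotically within $C\varepsilon$ in total variation. Thus $Q$ is a compact operator on $C(\Sigma)$.

The operator $Q$ also maps nonzero nonnegative functions to strictly positive ones. Indeed, with positive probability the process is in the interior at a small time, and from there a Brownian path can reach any given open part of $2\Sigma$ without touching the boundary. By the Krein--Rutman theorem, the spectral radius of $Q$ is a simple eigenvalue with a positive eigenfunction, and the rest of the spectrum lies in a strictly smaller disc. Write the spectral radius as $2^{-\alpha}$, $\alpha\ge0$.

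Let $\pi$ be the law of $Z^I_{\tau_1}$ under $P_0$. Scaling and the strong Markov property give $\pi=\pi Q+(1-\pi Q1)\pi$. So $\pi$ is a positive eigenmeasure, and pairing it with the eigenfunction shows that $\pi Q=2^{-\alpha}\pi$. By optional stopping,
\[
2\cdot2^{-\alpha}=E_\pi\ell(Z_{\tau_0\wedge\tau_2})=1+E_\pi\ell(RK_{\tau_0\wedge\tau_2})>1 .
\]
The inequality is strict because $|I|\ge2$, so that $z+\sigma W$ can leave $S_I$ while $0<\ell<2$. Hence $\alpha<1$.

Choose $\beta\in(\alpha,1)$ such that the rest of the spectrum has radius less than $2^{-\beta}$. For $x\in\Sigma$, the $P_x$-law of $2^{-n}Z^I_{\tau_{2^n}}$ is $Q^n(x,\cdot)+(1-Q^n1(x))\pi$. The leading term of $Q^n$ cancels in this expression, so the law is within $C2^{-n\beta}$ of $\pi$. By scaling and the strong Markov property,
\begin{equation}\label{ell}
|E_x\psi(Z^I_{\tau_r})-E_0\psi(Z^I_{\tau_r})|\le C\|\psi\|_\infty(\ell(x)/r)^\beta,\qquad\ell(x)\le r .
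\end{equation}

{\em Step 3. Proof of} (i). By scaling we may count unit intervals in $[0,N]$. Cut the path of $Z^I$ into independent cycles, each going from $0$ to $\Sigma$ and back to $0$. A cycle may be infinite. Let $n=\lceil\log_4N\rceil$. A cycle reaches $\{\ell=2^n\}$ with probability $2^{-\alpha n}$, and then lasts longer than $4^n$ with probability at least $c$. The expected number of cycles begun in $[0,N]$ is thus at most $CN^{\alpha/2}$. The zeros of a cycle, apart from its endpoint, precede its time $\tau_1$. They meet at most $\tau_1+2$ unit intervals, and Wald's identity gives (i).

{\em Step 4. Regularity in time.} Let $|\varphi|\le1$ and $u(t,z)=E_z\varphi(Z_t)$. We claim that
\begin{equation}\label{time}
|u(t+s,z)-u(t,z)|\le C\sqrt s,\qquad t\ge1/2,\ s\ge0 .
\end{equation}
We may assume $s\le1/16$. By (\ref{occ}) there is $c_0>0$ such that, from any point, $Z$ enters $S(c_0)$ by time $1$ with probability at least $1/2$. By scaling and the Markov property, it enters $S(s^{1/8})$ by time $1/4$ except with probability $C\exp(-cs^{-1/4})$.

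It therefore suffices to prove the bound for $z\in S(s^{1/8})$ and $t\ge1/4$. Put $h=\sqrt s$. The difference in (\ref{time}) equals $E_zu(t-h,Z_{h+s})-E_zu(t-h,Z_h)$. Up to time $h+s$ we have $Z=z+\sigma W$, except with probability $C\exp(-cs^{-1/4})$. The laws of $W_h$ and $W_{h+s}$ are within $Cs/h$ in total variation. This proves (\ref{time}).

{\em Step 5. Proof of} (ii). Identify $x\in\R^I_+$ with the point of $S_I$ whose other coordinates vanish. Put $v(x)=u(1,x)$, and $v_j(x)=E_xv(Z^I_{\tau_{2^{-j}}})$ for $\ell(x)\le2^{-j}$.

By (\ref{osc}) and Doob's inequality, the coordinates of $Z_{\tau_r}$ outside $I$ have mean size at most $Cr$. Apply the Markov property at $\tau_r$, with $r=2^{-j}$, together with (\ref{tang}) and (\ref{time}). This gives $|v-v_j|\le C2^{-j}$. For $\ell(x)\le2^{-j-1}$ we have
\[
(v_{j+1}-v_j)(x)=E_x(v-v_j)(Z^I_{\tau_{2^{-j-1}}}).
\]
If $2^{-k-1}<\ell(x)\le2^{-k}$, write $v=v_0+\sum_{j<k}(v_{j+1}-v_j)+(v-v_k)$ and use (\ref{ell}). Since $\beta<1$,
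\[
|v(x)-v(0)|\le C\ell(x)^\beta+C\sum_{j<k}2^{-j}(2^j\ell(x))^\beta+C2^{-k}\le C\ell(x)^\beta .
\]
Together with (\ref{tang}) this proves (ii).
\end{proof}

\section{Fractional noise and weak solutions}

Put $\nu=H-1/2$. Let $\cW$ be the set of locally $1/4$-H\"older paths $W:\R\to\R^d$ with $W_0=0$ and $|W_{-r}|=O(r^{3/4})$ as $r\to\infty$. For $W\in\cW$ define $B=B[W]$ by the Mandelbrot--van Ness formula. That is, $B_0=0$ and, for $r\ge0$,
\[
B_{s+r}-B_s=m_s(r)+Y_s(r),
\]
where
\begin{align*}
m_s(r)&=\frac{\nu}{\Gamma(1+\nu)}\int_0^\infty\big(x^{\nu-1}-(r+x)^{\nu-1}\big)(W_s-W_{s-x})\,dx,\\
Y_s(r)&=\frac1{\Gamma(1+\nu)}\int_s^{s+r}(s+r-x)^\nu\,dW_x .
\end{align*}
The last integral is defined by parts. If $W$ is a two-sided Brownian motion, then $B$ is a fractional Brownian motion of index $H$, up to a normalising factor that can be absorbed in $g$. The term $m_s$ is the memory of the past. The term $Y_s$ depends only on the increments of $W$ after $s$, and it determines them, since it is their fractional integral of order $\nu$.

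With $\phi(x)=\max(x^{1/4},x^{3/4})$, put
\[
|W|_{s,\delta}=\sup_{r>0}\frac{|W_s-W_{s-r}|}{\delta^{1/2}\phi(r/\delta)},\qquad
\|W\|_{s,\delta}=\sup_{s-\delta\le v\le s}|W|_{v,\delta}.
\]
Both quantities depend only on $W$ up to time $s$. The formulas above give, uniformly in $|\nu|\le1/8$,
\begin{equation}\label{mem}
V_1(m_s)_{[0,\delta]}\le C|\nu|\delta^H|W|_{s,\delta},\qquad
\Osc(B;[s-\delta,s])\le C\delta^H\|W\|_{s,\delta}.
\end{equation}
The next two lemmas are proved in the Appendix. Their constants depend only on $d$.

\begin{lemma}\label{corr}
Let a continuous path $D$ on $(-\infty,s]$ vanish up to time $s-\delta$ and satisfy $|D_s-D_{s-r}|\le M\delta^{-1/2}r$ for $0\le r\le\delta$. There is $u\in L^2(s,\infty)$ such that, if $D$ is continued after $s$ with derivative $u$, then $B[D]$ is constant on $[s,\infty)$. Moreover
\[
\|u\|_{L^2(s+r,\infty)}\le C|\nu|M\min\{1,(\delta/r)^H\},\qquad r\ge0 .
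\]
\end{lemma}

\begin{lemma}\label{scales}
Let $W$ be a two-sided Brownian motion, $t\in\R$ and $\delta>0$. Put
$\xi_i=\sup\{\|W\|_{s,2^i\delta}:|s-t|\le2^i\delta\}$. There is $C_0$ such that
$P(\sum_{i=0}^k\xi_i^2>C_0k)\le2^{-10k}$ for all $k\ge1$.
\end{lemma}

\begin{definition}\rm
A {\em weak solution} of (\ref{main}) is a triple $(W,X,K)$ on a filtered probability space with the following properties. The process $W$ is a two-sided Brownian motion. For $t\ge0$, the paths of $W,X,K$ up to time $t$ are $\cF_t$-measurable, and the increments of $W$ after $t$ are independent of $\cF_t$. Almost surely, $(X,K)$ solves (\ref{main}) with $B=B[W]$.
\end{definition}

This covers every solution $(B,X,K)$ that does not anticipate $B$, meaning that $(X,K)|_{[0,t]}$ and $B$ are independent given $B|_{[0,t]}$. Indeed, it suffices to sample $W$ from its conditional law given $B$.

We shall work with conditional laws. A {\em history} at time $s$ consists of the paths of $W,X,K$ up to $s$. Given a past $w=W|_{(-\infty,s]}$ and a point $x\in S_I$, a {\em continuation from} $(s,x,w)$ is a law of $(W,X,K)$ on $[s,\infty)$ with two properties. The process $W$ extends $w$ as a Brownian motion in the canonical filtration $(\cF_t)$, and $(X,K)$ solves $(E_I)$ from $x$ with $B=B[W]$. The same term is used on bounded time intervals.

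As for martingale problems, continuations can be mixed, conditioned at bounded stopping times, and concatenated at such times. They form a Borel set depending on $(s,x,w)$ in a Borel way. By the Jankov--von Neumann theorem, all choices of continuations and couplings below can be made universally measurable.

\begin{lemma}\label{exist}
For every $(s,x,w)$ the laws of $(W,X^n,K^n)$, given by (\ref{euler}), are tight, and every limit point is a continuation from $(s,x,w)$.
\end{lemma}
\begin{proof}
The bounds in the proof of Lemma \ref{scheme} depend only on the $p$-variation of $B$, and the law of $(W,B)$ does not depend on $n$. This gives tightness, and the equation passes to the limit as in that lemma. The increments of $W$ after $t$ are independent of $(W,X^n,K^n)$ up to $t$, and this persists in the limit.
\end{proof}

We say that $(E_I)$ has {\em property} (UL) if, for every dyadic $s\ge0$ and Wiener-almost every $w$, there is exactly one continuation from $(s,x,w)$ for each $x\in S_I$. By Lemmas \ref{half} and \ref{exist}, (UL) holds when $|I|\le1$.

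\begin{lemma}\label{loc}
Let $O$ be relatively open in $S_I$. Suppose that each point of $O$ has a neighbourhood in which the solutions of $(E_I)$ also solve an auxiliary equation of the same type with property {\rm(UL)}. Then for all dyadic $s<T$, almost every $w$ and all $x$, any two continuations from $(s,x,w)$ agree on the events of $\cF_T$ contained in $\{X_t\in O\mbox{ for }s\le t\le T\}$.
\end{lemma}
\begin{proof}
Only countably many auxiliary equations and dyadic times are involved. By Fubini's theorem, for almost every $w$ their exceptional sets of pasts are almost surely avoided.

Let $O'\subset O$ be compact. Choose $r>0$ such that each ball of radius $2r$ centred in $O'$ lies in one of finitely many of the given neighbourhoods. Take a dyadic grid $(t_i)$ of $[s,T]$. Let $E_k$ be the event that, for all $i<k$, $X_{t_i}\in O'$ and $|X-X_{t_i}|<r$ on $[t_i,t_{i+1}]$.

Suppose that the two laws agree on the events of $\cF_{t_k}$ contained in $E_k$. Condition on $\cF_{t_k}$, assume $X_{t_k}\in O'$, and stop at time $t_{k+1}$ or when $|X-X_{t_k}|=r$, whichever comes first. Then append a continuation of the auxiliary equation. By (UL) the result is the same for both laws. So they agree on the events of $\cF_{t_{k+1}}$ contained in $E_{k+1}$.

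A path in $O'$ belongs to all the events $E_k$ once the grid is fine enough. Let the mesh tend to zero, and then exhaust $O$ by compact sets.
\end{proof}

\section{Uniqueness in law}

\begin{theorem}\label{thm}
Let $R$ be completely-${\cal S}$ and $\lambda\ge1$. There is $\eta=\eta(R,\lambda)>0$ with the following property. If $|H-1/2|\le\eta$ and {\rm(H2), (H3)} hold, then for every $x\in\R^d_+$ equation (\ref{main}) has a weak solution, and all weak solutions $(W,X,K)$ have the same law.
\end{theorem}

We argue by induction on $|I|$, and first assume that $g$ is close to a constant. Fix $I$ with $|I|\ge2$ and a matrix $\sigma$ with $\|\sigma\|,\|\sigma^{-1}\|\le\lambda$. Take $\alpha,\beta,C_*$ from Proposition \ref{brown} and put $a=\alpha/2$. Choose $b$ and $\theta>0$ such that
\begin{equation}\label{ab}
a+5\theta<b<(1/2-\theta)\beta .
\end{equation}
By (\ref{osc}) and (\ref{mem}) there is $C_1=C_1(R,\lambda)\ge1$ such that
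\begin{equation}\label{pos}
\Osc(X;J)\le C_1\big(\delta^H\|W\|_{s,\delta}+\sup_J|E|\big),\qquad J=[s-\delta,s],
\end{equation}
with $E$ as in Lemma \ref{local}. Let $N\ge4$ be a power of $2$, and put $\rho=\frac12N^{-b}$ and $\Lambda=N^\theta/(2C_1)$. We fix $N$ so large that
\begin{equation}\label{N}
3C_*<N^\theta,\qquad C_*(4N^{\theta-1/2})^\beta\le\frac\rho4,\qquad C_0\log_2N\le\theta\Lambda^2,\qquad N^{(1/2-b)/2}\ge2 .
\end{equation}

Consider two histories that agree up to time $t$, and let $D=W'-W$ be the difference of their noises. Given $\eta>0$, we say that they {\em merge} at time $s=t+\delta$ if
\begin{equation}\label{merge}
X_s=X'_s\qquad\mbox{and}\qquad|D_s-D_{s-r}|\le\eta^{-1/2}\delta^{-1/2}r\quad\mbox{for }0\le r\le\delta .
\end{equation}

\begin{lemma}\label{block}
For all sufficiently small $\eta>0$ the following holds. If $|\nu|\le\eta$ and $\sup_x\|g(x)-\sigma\|\le\eta$, there is $\delta_*\in(0,1]$, depending on $H,f,g,A$, such that {\rm(a)} and {\rm(b)} are true for all $\delta\le\delta_*$ and $t\in[0,1]$.
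\begin{enumerate}
\item[\rm(a)] Let a history at time $t$ satisfy $X_t\in F_I$ and $\|W\|_{t,\delta}\le N^\theta$. Divide $[t,t+\delta]$ into $N$ equal closed intervals. Under any continuation, the expected number of them in which $X$ visits $F_I$ is at most $\frac13N^{a+\theta}$.
\item[\rm(b)] Let two histories at time $s=t+\delta/N$ agree up to $t$. Suppose that each of them visits $F_I$ in $[t,s]$ and satisfies
\begin{equation}\label{good}
\|W\|_{s,s-t}\le N^\theta,\qquad\Osc(X;[t,s])\le N^\theta(s-t)^H .
\end{equation}
Then any two continuations of these histories can be coupled so that they merge at time $t+\delta$ with probability at least $1-\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Then there are $\eta_j\to0$ and data $(H_j,f_j,g_j,A_j)$ for which (a) or (b) fails with arbitrarily small $\delta$. We choose $\delta_j$ after the data. So any error that tends to zero with $\delta$ for fixed data may be assumed to tend to zero with $j$. We pass to subsequences freely and mostly omit the index $j$.

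{\em Step 1. The Brownian limit.} Move the origin of time to $t$, and the origin of space to the projection $x_0$ of $X_t$ on $F_I$. Divide time by $\delta$, divide $W$ by $\delta^{1/2}$, and divide $A,B,X,K$ by $\delta^H$. The equation keeps its form, with coefficients $f(x_0+\delta^H\cdot)$ and $g(x_0+\delta^H\cdot)$. Their first and second derivatives are $O(\delta^H)$, and the H\"older seminorm of the new $A$ is $O(\delta^{\kappa-H})$.

In case (a) the continuation starts at time $r_0=0$ from $0$. In case (b) it starts at time $r_0=1/N$ from a point of norm at most $2N^{\theta-H}$. In both cases $|W|_{r_0,1}\le N^{\theta+1/4}$. By (\ref{mem}), the variation of $m_{r_0}$ on $[0,1]$ is at most $CN^{\theta+1/4}|\nu|$.

For fixed data, $V_p(B)_{[r_0,1]}$ is therefore bounded in probability, uniformly in $\delta$ and in the history. By Lemma \ref{local}, the rescaled remainder $E$ tends to zero in probability. Also $Y_{r_0}-(W_{r_0+\cdot}-W_{r_0})\to0$ uniformly in probability as $\nu\to0$, because the variances tend to zero and Kolmogorov's criterion gives tightness. Thus, uniformly on $[r_0,1]$ and in probability,
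\[
X=X_{r_0}+\sigma(W-W_{r_0})+R(K-K_{r_0})+o(1).
\]
By (\ref{osc}) the laws are tight. Every limit point is the reflected Brownian motion of Section 3.

The number of visited intervals is a bounded upper semicontinuous function of the path. In case (a) the upper limit of its mean is thus at most $C_*N^a<\frac13N^{a+\theta}$, a contradiction. It remains to treat (b).

{\em Step 2. Bringing the positions close.} By Proposition \ref{brown}(iii) and scaling, there is $c>0$ such that $P_0({\rm dist}(Z_T,\partial S_I)\le2c)\le\rho/8$ for all $T\in[1/4,1]$. Choose $\varepsilon\in(0,1/4)$ with $P(\sup_{r\le\varepsilon}|\sigma W_r|\ge c)\le\rho/16$, and put $T=1-\varepsilon-1/N$.

Let $y_j,y_j'$ be the two positions at time $1-\varepsilon$. By Step 1, Proposition \ref{brown}(ii) and (\ref{N}), each of their limit laws is within $\rho/4$ of $P_0(Z_T\in\cdot)$. By Skorokhod's representation theorem we can couple the continuations up to time $1-\varepsilon$ as follows. Outside an event of probability at most $5\rho/8$, the points $y_j$ and $y_j'$ converge to a common limit at distance more than $2c$ from $\partial S_I$.

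{\em Step 3. Making them equal.} On the remaining interval write
\[
W_{1-\varepsilon+r}-W_{1-\varepsilon}=W^\circ_r+\frac r\varepsilon\zeta,\qquad0\le r\le\varepsilon,
\]
where $W^\circ$ is a Brownian bridge and $\zeta\sim{\cal N}(0,\varepsilon\,{\rm Id})$ is independent of it. We use the same bridge for both copies. The increments of $B$ are
\[
m_{1-\varepsilon}+Y^\circ+\psi\zeta,\qquad\psi(r)=\frac{r^{1+\nu}}{\varepsilon\Gamma(2+\nu)},
\]
where $Y^\circ$ is built from $W^\circ$. We have $\psi(\varepsilon)\to1$. Moreover $Y^\circ(\varepsilon)\to0$ and $m_{1-\varepsilon}\to0$ in probability, the latter by (\ref{mem}) because $|W|_{1-\varepsilon,1}$ is tight.

Let $x^\zeta$ solve the unconstrained equation $(E_\emptyset)$ from $y_j$ with this driver, and let $\Phi(\zeta)$ be its endpoint. By Lemma \ref{local}, $\Phi(\zeta)-y_j-\sigma\zeta\to0$ in probability, uniformly on balls. For $\zeta,\tilde\zeta$ in a fixed ball,
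\[
x^\zeta-x^{\tilde\zeta}=\int(f(x^\zeta)-f(x^{\tilde\zeta}))\,dA+\int(g(x^\zeta)-g(x^{\tilde\zeta}))\,dB+\int g(x^{\tilde\zeta})\,d\psi\,(\zeta-\tilde\zeta).
\]
By (\ref{young}), (\ref{comp}) and the smallness of the rescaled derivatives, the first two terms have $p$-variation $o(1)V_p(x^\zeta-x^{\tilde\zeta})$. The third has variation at most $C|\zeta-\tilde\zeta|$, and its final value is $(\sigma+o(1))(\zeta-\tilde\zeta)$. Hence the Lipschitz constant of $\Phi(\zeta)-\sigma\zeta$ on each ball tends to zero in probability.

So on each ball $\Phi$ is eventually injective, and its Jacobian tends to $\det\sigma$ uniformly almost everywhere. Condition on the histories and the bridge. By the change of variables formula and Scheff\'e's lemma, the conditional law of $\Phi(\zeta)-y_j$ tends in total variation to that of $\sigma\zeta$. The same holds for the second copy. On the event that $y_j-y'_j\to0$, we can therefore couple $\zeta$ and $\zeta'$ so that $\Phi(\zeta)=\Phi'(\zeta')$ with probability $1-o(1)$.

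Finally, sample $(X,K)$ and $(X',K')$ on the last interval from their conditional laws given their own histories and noises. Each unconstrained solution stays within $c$ of its starting point, except with probability $\rho/16+o(1)$. If it stays in the interior of $S_I$, it equals the constrained solution by Lemma \ref{half}. Thus $X_1=X_1'$ except with probability $3\rho/4+o(1)$.

The path $D$ is linear on the last interval with a tight slope, and $\sup_{[0,1]}|D|$ is tight by (\ref{good}). Since $\eta_j^{-1/2}\to\infty$, the second condition in (\ref{merge}) holds with probability $1-o(1)$. This contradicts the failure of (b).
\end{proof}

\begin{proposition}\label{step}
There is $\eta=\eta(R,\lambda,I,\sigma)>0$ with the following property. If $|\nu|\le\eta$, $\sup_x\|g(x)-\sigma\|\le\eta$, and $(E_{I\setminus\{i\}})$ has property {\rm(UL)} for every $i\in I$, then $(E_I)$ has property {\rm(UL)}.
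\end{proposition}
\begin{proof}
Take $\eta\le\frac12(\frac12-b)$ as in Lemma \ref{block}. It will be reduced once more in Step 3. Then $H>b$, and $N^{-H}\le\rho$ by (\ref{N}). We take $\gamma>b$. By shifting $A$ and concatenating, it suffices to prove uniqueness on $[0,1]$ for continuations from $(0,x,w)$. Let $n$ be large, and put $\delta_k=N^{k-n}$ and $t_j=j\delta_0$.

{\em Step 1. Most scales are regular.} Let $\cG_n$ be the set of paths $W$ with the following two properties. First, $[B]_{\gamma;[0,2]}\le n$. Second, for every $t_j\in[0,1]$, at most $\theta n$ indices $k\in\{0,\dots,n\}$ satisfy
\[
\sup_{|s-t_j|\le\delta_k}\|W\|_{s,\delta_k}>\Lambda .
\]
By Fernique's theorem, Lemma \ref{scales} and (\ref{N}), $P(\cG_n^c)\le CN^{-9n}$. Markov's inequality and the Borel--Cantelli lemma show that, for almost every $w$,
\begin{equation}\label{Gn}
P(\cG_n^c\mid w)\le N^{-8n}\qquad\mbox{for all large }n .
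\end{equation}

Near a point of $O=S_I\setminus F_I$ some constraint $i\in I$ is inactive, so Lemma \ref{loc} applies to $O$. We fix $w$ satisfying (\ref{Gn}) such that the exceptional sets of that lemma are almost surely avoided at all dyadic times. Almost every $w$ has these properties.

Let $W\in\cG_n$ and let $J\subset[0,2]$ have length $\delta\le N^{-\theta n}$. Then $\Omega_J\le2n\delta^\gamma$. Since $2\gamma>H$ and $\kappa>H$, Lemma \ref{local} gives $\sup_J|E|\le\Lambda\delta^H$ for large $n$. In view of (\ref{pos}), we conclude:
\begin{equation}\label{most}
\begin{array}{l}
\mbox{on $\cG_n$, (\ref{good}) holds with $t=t_j$ and $s=t_j+\delta_k$}\\
\mbox{for all but at most $\theta n$ of the indices $k\le(1-\theta)n$.}
\end{array}
\end{equation}

{\em Step 2. The number of visits.} Let $\mu$ be a continuation from $(0,x,w)$, and let ${\cal N}$ be the number of intervals $[t_j,t_{j+1}]\subset[0,1]$ in which $X$ visits $F_I$. We show that
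\begin{equation}\label{visits}
E_\mu{\cal N}\le2N^{(a+3\theta)n}.
\end{equation}
Consider the tree of closed $N$-adic subintervals of $[0,1]$. For a visited interval $J$ of length $\delta_k$, let $\tau_J$ be the time of the first visit in $J$. Call $J$ {\em regular} if $\delta_k\le\delta_*$ and $\|W\|_{\tau_J,\delta_k}\le N^\theta$. Let $e(J)$ be the number of irregular strict ancestors of $J$. Both $e(J)$ and the regularity of $J$ are known at time $\tau_J$.

Given $\cF_{\tau_J}$, a regular interval has on average at most $N^{a+\theta}$ visited children. This follows from Lemma \ref{block}(a), because an interval of length $\delta_{k-1}$ meets at most three children. An irregular interval has at most $N$ children. Put $T_k=\sum N^{-e(J)}$, the sum being over the visited intervals of length $\delta_k$. Then $E_\mu T_{k-1}\le N^{a+\theta}E_\mu T_k$ and $T_n\le1$.

On $\cG_n$ every interval of length $\delta_0$ has $e(J)\le2\theta n$ for large $n$, so ${\cal N}\le N^{2\theta n}T_0$. Together with (\ref{Gn}), this gives (\ref{visits}).

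{\em Step 3. The effect of one visit.} Fix $t=t_j<1$ and put $s_k=t+\delta_k$. Take two histories at time $s_0$ that agree up to $t$ and both visit $F_I$ in $[t,s_0]$. Suppose that a continuation of the first is given. We construct a continuation of the second, block by block on $[s_{k-1},s_k]$, $1\le k\le n$. The first copy always moves according to its given conditional law.

Call the $k$th block {\em good} if $\delta_k\le\delta_*$ and both histories satisfy (\ref{good}) at time $s_{k-1}$. At each time $s_k$ the pair is either {\em apart} or {\em together}. It starts apart.

Suppose the pair is apart. On a good block we use the coupling of Lemma \ref{block}(b), with any continuation for the second copy. If the histories merge, the pair becomes together. On any other block we use an arbitrary coupling, and the pair remains apart.

Suppose the pair merged at $s_k$ and has stayed together for $i\ge0$ blocks. Let $u$ be given by Lemma \ref{corr} at time $s_k$, with $\delta=\delta_k$ and $M=\eta^{-1/2}$. Being together will mean that, since $s_k$, the path $W'-W$ has had derivative $u$ and the increments of $(X,K)$ and $(X',K')$ have been equal.

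Multiply the conditional law of the first copy on the next block by $\exp(-\int u\,dW-\frac12\int|u|^2dr)$. Under the new law $W+\int u\,dr$ is a Brownian motion. Appended to the second history, it produces the same increments of $B$ as $W$ does for the first, by Lemma \ref{corr}. Hence the new law of $(W+\int u\,dr,X,K)$ is a continuation of the second history.

The total variation distance between the old and new laws is at most the $L^2$ norm of $u$ on the block. The block starts at $s_k+(N^i-1)\delta_k$, so this norm is at most $C\eta^{1/2}N^{-iH}$. We take $\eta$ so small that $C\eta^{1/2}\le\rho^2$. The distance is then at most $\rho^{i+2}$. We couple the two laws maximally, and declare the pair apart if this coupling fails.

Let $U_k=1$ if the pair is apart at $s_k$. Let $U_k=\rho^{i+1}$ if it is together and merged at $s_{k-i}$. Over a good block, and over any block begun together, the conditional mean of $U$ is at most $2\rho=N^{-b}$ times its initial value. Over the other blocks $U$ is unchanged. Let $e_k$ be the number of blocks among the first $k$ that are not good. Then $N^{b(k-e_k)}U_k$ is a supermartingale.

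Let $\cG$ be the event that both $W$ and $W'$ belong to $\cG_n$. On $\cG$ we have $e_n\le4\theta n$ for large $n$, by (\ref{most}). Since $b<1/2$,
\[
P(\mbox{apart at }s_k,\ \cG)\le N^{-bk+2\theta n}.
\]
Put $\Delta=1\wedge\sup_{[0,1]}|(X,K,B)-(X',K',B')|$, and let $k\le n$ be the last index at which the pair is apart. If $k<n$, the increments of $(X,K,B)$ agree on $[s_{k+1},s_n]$, and $s_n\ge1$. So $\Delta\le Cn\delta_{k+1}^\gamma$ on $\cG$, by Lemma \ref{local}. This bound is trivial if $k=n$ or if the smallness condition of that lemma fails. As $\gamma>b$,
\begin{equation}\label{cost}
E[\Delta;\cG]\le Cn\sum_{k=0}^nN^{(k+1-n)\gamma}N^{-bk+2\theta n}\le CnN^{(2\theta-b)n}.
\end{equation}

{\em Step 4. Conclusion.} Let $\mu$ and $\mu_0$ be continuations from $(0,x,w)$. We construct continuations $\mu_j$, $j\le N^n$, such that $\mu_j=\mu$ on $\cF_{t_j}$.

Given $\mu_j$, let the first copy have law $\mu_j$, and let the second agree with it up to $t_j$. On $[t_j,t_{j+1}]$ let the second copy follow the conditional law of $\mu$. By Lemma \ref{loc}, the two conditional laws agree on paths that avoid $F_I$. So we can couple them in such a way that either both copies avoid $F_I$ and coincide, or both visit $F_I$.

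In the first case the second copy follows the first for ever. In the second case we apply Step 3, and continue arbitrarily after $s_n$. Let $\mu_{j+1}$ be the law of the second copy. On each block its conditional law is a mixture of continuations, so $\mu_{j+1}$ is a continuation. It equals $\mu$ on $\cF_{t_{j+1}}$.

Let ${\bf d}$ be the Wasserstein distance with cost $\Delta$ between the laws of $(X,K,B)$ on $[0,1]$. By (\ref{Gn}) and (\ref{cost}),
\[
{\bf d}(\mu_j,\mu_{j+1})\le CnN^{(2\theta-b)n}\mu\big(X\mbox{ visits }F_I\mbox{ in }[t_j,t_{j+1}]\big)+2N^{-8n}.
\]
Sum over $j<N^n$ and use (\ref{visits}). Since $\mu_{N^n}=\mu$ on $\cF_1$,
\[
{\bf d}(\mu_0,\mu)\le CnN^{(a+5\theta-b)n}+2N^{-7n}.
\]
By (\ref{ab}) the right side tends to zero. So the law of $(X,K,B)$ on $[0,1]$ is unique. As $w$ and $B$ determine $W$, we obtain $\mu_0=\mu$ on $\cF_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
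We show by induction on $|I|$ that there is $\eta_I=\eta_I(R,\lambda)>0$ such that $(E_I)$ has property (UL) whenever $|\nu|\le\eta_I$ and (H2), (H3) hold. For $|I|\le1$ we can take $\eta_I=1/8$.

Let $|I|\ge2$. Cover the compact set $\{\sigma:\|\sigma\|,\|\sigma^{-1}\|\le\lambda\}$ by finitely many balls with centres $\sigma_l$ and radii $\eta(\sigma_l)/2$, where $\eta(\sigma_l)$ comes from Proposition \ref{step}. Let $\eta_I$ be the least of the numbers $\eta(\sigma_l)$ and $\eta_{I\setminus\{i\}}$, $i\in I$.

Given $x_0\in S_I$, choose a smooth map $\chi$ with bounded derivatives that is the identity near $x_0$ and takes values in a small ball around $x_0$. If the ball is small enough, $g\circ\chi$ satisfies (H2) and stays within $\eta(\sigma_l)$ of some $\sigma_l$. By Proposition \ref{step} and the induction hypothesis, the equation with coefficient $g\circ\chi$ has property (UL). Lemma \ref{loc} with $O=S_I$ gives (UL) for the original equation.

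Now take $I=\{1,\dots,d\}$. Existence follows from Lemma \ref{exist}. For any weak solution, the conditional law given $w=W|_{(-\infty,0]}$ is a continuation from $(0,x,w)$. It is therefore determined for almost every $w$.
\end{proof}

The scheme (\ref{euler}) may involve a choice at each step, because $L(y)$ need not be unique. Its limit does not depend on these choices.

\begin{corollary}\label{coreuler}
Under the assumptions of Theorem \ref{thm}, and for every Borel choice of $L$, the scheme $(W,X^n,K^n)$ converges in law, for locally uniform convergence, to the weak solution of (\ref{main}).
\end{corollary}
\begin{proof}
By Lemma \ref{exist} and (UL), the conditional laws given $w$ converge for almost every $w$.
\end{proof}

\begin{corollary}\label{cormixed}
Let $R$ be completely-${\cal S}$, $f\in C_b^2$, and let $\sigma$ be invertible. Let $A$ be a process with locally H\"older paths of order greater than $1/2$. Then the equation
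\[
X_t=x+\int_0^tf(X_s)\,dA_s+\sigma W_t+RK_t,\qquad X_t\in\R^d_+,
\]
with $A$ measurable at time $0$ and $W$ a Brownian motion of the filtration, has a weak solution. The law of $(A,W,X,K)$ is unique, and the Euler scheme converges to it in law. In particular, this holds for $A_t=(t,B^{H'}_t)$, where $B^{H'}$ is a fractional Brownian motion independent of $W$ with any index $H'\in(1/2,1)$.
\end{corollary}
\begin{proof}
Condition on $A$, and apply Theorem \ref{thm} and Corollary \ref{coreuler} with $H=1/2$.
\end{proof}

\begin{remark}\rm
(a) Uniqueness in law cannot be replaced by pathwise uniqueness in Theorem \ref{thm}. The examples of \cite{bb} satisfy its assumptions with $H=1/2$.

(b) The smallness of $H-1/2$ serves to make the memory of the noise weak in comparison with the gap $\beta-\alpha$, which depends on $R$ and $\sigma$. We do not know whether $\eta$ can be chosen independently of $R$.
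\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{corr}]
The formula for $u$ is that of \cite[Lemma 4.2]{ha}. By scaling and translation we may take $s=0$ and $\delta=1$. If $\nu=0$, take $u=0$. Otherwise put $\omega(y)=D_0-D_{-y}$ and
\[
u(x)=-\frac{\sin\pi\nu}{\pi}\,x^{-\nu}\int_0^1\frac{y^\nu}{x+y}\,d\omega(y),\qquad x>0,
\]
where the integral is defined by parts. We have $|\omega(y)|\le My$ and $|\partial_y(y^\nu/(x+y))|\le2y^{\nu-1}/(x+y)$. So the integral is at most
\[
\frac M{1+x}+2M\int_0^1\frac{y^\nu}{x+y}\,dy\le CM\min(x^{-1/4},x^{-1})
\]
in absolute value. Since $|\nu|\le1/8$ and $1+2\nu=2H$, the $L^2$ bound follows.

Cauchy's formula for the function $(1-r/z)^\nu$ on the complement of $[0,r]$, evaluated at $z=-y$, gives
\[
\frac{\sin\pi\nu}\pi\int_0^r\frac{(r-x)^\nu x^{-\nu}y^\nu}{x+y}\,dx=(r+y)^\nu-y^\nu .
\]
By Fubini's theorem,
\[
\int_0^r(r-x)^\nu u(x)\,dx=-\int_0^1\big((r+y)^\nu-y^\nu\big)\,d\omega(y).
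\]
This says that $Y_0(r)=-m_0(r)$ for the path $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scales}]
We may take $t=0$ and $\delta=1$. Put $h_0=[W]_{1/4;[-1,1]}$ and
\[
h_j=2^{-j/4}\big([W]_{1/4;[-2^j,-2^{j-1}]}+[W]_{1/4;[2^{j-1},2^j]}\big),\qquad j\ge1 .
\]
These variables are independent. By scaling and Fernique's theorem, there is $c>0$ such that $E\exp(ch_j^2)\le2$ for all $j$.

If $|v|\le2^{i+1}$, $l\ge i$ and $r\le2^l$, then $|W_v-W_{v-r}|\le r^{1/4}\sum_{j\le l+2}2^{j/4}h_j$. Take the least such $l$ and divide by $2^{i/2}\phi(2^{-i}r)$. The result is at most $C2^{i/4-l/2}\sum_{j\le l+2}2^{j/4}h_j$. Hence
\[
\xi_i\le C\sum_{j\ge0}2^{-|i-j|/4}h_j .
\]
By the Cauchy--Schwarz inequality, $\sum_{i\le k}\xi_i^2\le C\sum_jc_jh_j^2$ for some weights $0\le c_j\le1$ with $\sum_jc_j\le k+1$. Independence and Jensen's inequality give $E\exp(c\sum_jc_jh_j^2)\le2^{k+1}$. Markov's inequality completes the proof.
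\end{proof}

\end{document}
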